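# Extriangulated categories with enough injectives embed in right triangulated categories, but not always in triangulated ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tattar proved that an extriangulated category with enough injectives, all of which are zero, is right triangulated. We remove the assumption that the injectives vanish: every extriangulated category with enough injectives is a full subcategory of a right triangulated category whose shift represents the extensions. Conversely, we construct extriangulated structures inside right triangulated categories with arbitrary shift. Two examples show the limits of the embedding theorem. The first has four indecomposable objects and embeds in no triangulated category. The second lacks enough injectives and embeds in no right triangulated category.

## 1. Introduction

### Previous results

The shift $\Sigma$ of a right triangulated category is a *right semi-equivalence* if it is fully faithful and its image is closed under extensions [ABM]. Tattar [T, Theorems 1.1, 1.2 and 3.12] showed that such a category is extriangulated, with its right triangles as extriangles. He also showed that the extriangulated categories obtained in this way are exactly those with **enough injectives, all of which are zero**. A higher-dimensional version with the same restrictions is in [H].

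When the subcategory $\mathcal I$ of injectives is nonzero, Tattar's method, following [BM, ABM], gives a right triangulation only on the quotient $\mathcal C/[\mathcal I]$. Compatible one-sided triangulations and extriangulations have also been constructed on hearts of $n$-cotorsion pairs [MNO].

The strongest embedding theorems known to me need an enhancement. Klemenc [K] and Chen [C] embed the homotopy categories of exact $\infty$-categories and exact dg categories, respectively, as extension-closed subcategories of triangulated categories; see also [GNP, §5.5]. To my knowledge, it was open whether every small extriangulated category has such an embedding.

### New results

Categories and functors are additive, and we identify a full subcategory with its closure under isomorphisms. For a biadditive functor $\mathbb E$, write $a_*\delta$ for pushforward and $\delta c$ for pullback. A *triple* $(x,y,\delta)$ consists of morphisms $A\xrightarrow{x}B\xrightarrow{y}C$ and an element $\delta\in\mathbb E(C,A)$. It gives sequences

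$$\operatorname{Hom}(X,A)\to \operatorname{Hom}(X,B)\to \operatorname{Hom}(X,C)\to\mathbb E(X,A)\to\mathbb E(X,B),\tag{1}$$

$$\operatorname{Hom}(C,X)\to \operatorname{Hom}(B,X)\to \operatorname{Hom}(A,X)\to\mathbb E(C,X)\to\mathbb E(B,X).\tag{2}$$

In a right triangulated category $\mathcal R$ we take $\mathbb E(C,A)=\mathcal R(C,\Sigma A)$, and we call right triangles simply *triangles*.

**Definition.** Let $\mathcal C\subseteq\mathcal R$ be a full additive subcategory. A triangle with $A,B,C\in\mathcal C$ is *$\mathcal C$-exact* if (1) is exact for all $X\in\mathcal C$ and (2) is exact for all $X\in\mathcal R$. We say that $\mathcal C$ *has exact extensions* if every $\delta:C\to\Sigma A$ with $A,C\in\mathcal C$ is the third morphism of a $\mathcal C$-exact triangle.

If $\mathcal R$ is triangulated, this just says that $\mathcal C$ is extension-closed.

**Theorem A.** Let $(\mathcal C,\mathbb E,\mathfrak s)$ be an extriangulated category with enough injectives $\mathcal I$. There are a right triangulated category $(\mathcal R,\Sigma)$ containing $\mathcal C$ as a full subcategory and a natural isomorphism $\mathbb E(C,A)\cong\mathcal R(C,\Sigma A)$ such that:

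- (a) $\mathcal C$ has exact extensions in $\mathcal R$.
- (b) The extriangles are precisely the triangles $A\xrightarrow{x}B\to C\to\Sigma A$ with $A,B,C\in\mathcal C$ for which every morphism from $A$ to an injective factors through $x$.
- (c) $\Sigma$ induces a fully faithful functor $\mathcal C/[\mathcal I]\to\mathcal R$.
- (d) If $\mathcal I=0$, then $\mathcal R=\mathcal C$ and $\Sigma$ is a right semi-equivalence.

The case $\mathcal I=0$ is Tattar's theorem. No enhancement or idempotent completeness is assumed.

**Theorem B.** Let $\mathcal R$ be any right triangulated category and let $\mathcal C\subseteq\mathcal R$ have exact extensions. Then $\mathcal C$ is extriangulated, with $\mathbb E=\mathcal R(-,\Sigma-)$ and with the $\mathcal C$-exact triangles as extriangles.

If $\Sigma$ is a right semi-equivalence, then $\mathcal R$ is extension-closed in its stabilisation [T, §2.3], so it has exact extensions in itself. Theorem B with $\mathcal C=\mathcal R$ then gives Tattar's extriangulated structure.

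The next result shows that the shift in Theorem A cannot be required to be fully faithful. It also answers the embedding question above in the negative.

**Theorem C.** There is a Krull–Schmidt extriangulated category $\mathcal C$, with four indecomposables, enough projectives and enough injectives, that has the following property. No fully faithful functor from $\mathcal C$ to a right triangulated category with fully faithful shift sends every conflation to the first two morphisms of a triangle. In particular, **$\mathcal C$ is not an extension-closed subcategory of any triangulated category.**

One can choose $\mathcal C$ with finite morphism sets. Alternatively, one can choose it linear over any prescribed field.

Finally, the remaining hypothesis of Theorem A cannot be omitted.

**Theorem D.** There is an essentially small extriangulated category $\mathcal D$ with no full embedding in a right triangulated category $\mathcal R$ that admits additive maps $\theta:\mathbb E(C,A)\to\mathcal R(C,\Sigma A)$ turning each extriangle $(x,y,\delta)$ into a triangle $(x,y,\theta\delta)$.

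## 2. Preliminaries

We use the axioms (ET1)–(ET4) and their duals from [NP]. A *morphism of triples* $(x,y,\delta)\to(x',y',\delta')$ is $(a,b,c)$ with $bx=x'a$, $cy=y'b$ and $a_*\delta=\delta'c$.

Given triples $(f,f',\delta)$ and $(g,g',\delta')$ with $gf$ defined, an *octahedron* on them is a pair of triples $(gf,h,\delta'')$ and $(d,e,f'_*\delta')$ satisfying

$$df'=hg,\qquad eh=g',\qquad \delta''d=\delta,\qquad \delta'e=f_*\delta''.\tag{3}$$

Axiom (ET4) asks for an octahedron of extriangles on any two such extriangles.

The axioms of a right triangulated category [KV] are:

- **(R1)** Triangles are closed under isomorphism and include $0\to X\xrightarrow{1}X\to0$. Every morphism begins a triangle.
- **(R2)** If $(x,y,z)$ is a triangle, so is $(y,z,-\Sigma x)$.
- **(R3)** A commutative square between the first morphisms of two triangles extends to a morphism of triangles.
- **(R4)** Given triangles on $f$ and $g$, any triangle on $gf$ is part of an octahedron of triangles on them.

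We use the following standard consequences of (R1)–(R3). Each functor $\mathcal R(-,W)$ turns a triangle and its rotations into a long exact sequence. Hence, by the five lemma, a triangle is determined by its first morphism up to an isomorphism $(1,1,c)$, and finite direct sums of triangles are triangles.

A triple in a category $\mathcal C$ is *exact* if (1) and (2) are exact for all $X\in\mathcal C$. Extriangles are exact [NP, Proposition 3.3].

We also use two known facts. They need only (ET1), (ET2), (ET3), (ET3)$^{\rm op}$ and (ET4), by [LN, Proposition 1.20] and [KLW, Theorems 1.1 and 1.2]. Let $(x,y,\delta)$ be an extriangle with terms $A,B,C$.

- **(P)** For every $a:A\to A'$, the morphism $\binom{a}{x}:A\to A'\oplus B$ is an inflation.
- **(P′)** Let $c:C'\to C$, and let $(x',y',\delta c)$ be an extriangle. There is $b$ with $bx'=x$ and $yb=cy'$ such that $\bigl(\binom{y'}{b},\,(-c\ \ y),\,x'_*\delta\bigr)$ is an extriangle.

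**Lemma 1.** Let $\mathcal S$ be a class of exact triples that contains the split triples and is closed under isomorphisms and finite direct sums. Suppose every extension occurs in a member of $\mathcal S$, and suppose:

**(M)** For $(x,y,\delta),(x',y',\delta')\in\mathcal S$, every pair $(a,c)$ with $a_*\delta=\delta'c$ extends to a morphism $(a,b,c)$.

Then $\mathcal S$ is the class of extriangles of an additive realisation satisfying (ET3) and (ET3)$^{\rm op}$.

*Proof.* Two members with the same extension are related by morphisms $(1,b,1)$ and $(1,b',1)$ in opposite directions. The endomorphism $n=b'b-1$ satisfies $nx=0$ and $yn=0$. Thus $n=ry=xs$ for some $r,s$, and $n^2=ryxs=0$. So $b'b$ is invertible, and likewise $bb'$. The realisation is therefore well defined, and it is additive by the hypotheses on $\mathcal S$.

For (ET3), let $bx=x'a$. Then $x'_*a_*\delta=0$, so $a_*\delta=\delta'c_0$ for some $c_0$. Choose a morphism $(a,b_0,c_0)$ by (M). Since $(b-b_0)x=0$, we have $b-b_0=vy$ for some $v$. Then $(a,b,c_0+y'v)$ is a morphism of triples. The proof of (ET3)$^{\rm op}$ is dual. ∎

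## 3. Proof of Theorem B

Call a triangle $(x,y,\delta)$ *tight* if every $a:A\to X$ in $\mathcal R$ with $a_*\delta=0$ factors through $x$. Every $\mathcal C$-exact triangle is tight.

**Lemma 2.** Let $(x,y,\delta)$ be a tight triangle with $A,C\in\mathcal C$.

1. If $(x',y',\delta')$ is $\mathcal C$-exact and $a_*\delta=\delta'c$, then $(a,c)$ extends to a morphism of triangles.
2. The triangle $(x,y,\delta)$ is $\mathcal C$-exact. In particular, $B\in\mathcal C$.

*Proof.* For the first claim, $(x'a)_*\delta=x'_*\delta'c=0$, so $x'a=b_0x$ for some $b_0$. Complete to a morphism $(a,b_0,c_0)$ by (R3). Since $\delta'(c-c_0)=0$ and $C\in\mathcal C$, we have $c-c_0=y'v$ for some $v$. Take $b=b_0+vy$.

For the second claim, choose a $\mathcal C$-exact triangle with third morphism $\delta$. The first claim gives a morphism $(1,b,1)$ to it. For each $W\in\mathcal R$, both triangles give exact sequences of the form

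$$\mathcal R(\Sigma A,W)\to\mathcal R(C,W)\to\mathcal R(B,W)\to\mathcal R(A,W)\to\mathcal R(C,\Sigma W).$$

By the five lemma and Yoneda's lemma, $b$ is invertible. ∎

Lemma 1 now applies to the $\mathcal C$-exact triangles. It remains to prove the two octahedral axioms.

**Axiom (ET4).** Let $(f,f',\delta)$ and $(g,g',\delta')$ be $\mathcal C$-exact. Take any triangle $(gf,h,\delta'')$, and let $(d,e,f'_*\delta')$ be given by (R4). We show that both are $\mathcal C$-exact.

Suppose $r_*f'_*\delta'=0$. Then $rf'=cg$ for some $c$. Since $cgf=0$, we have $c=sh$ for some $s$. By (3), $(r-sd)f'=0$. Hence

$$r-sd=w\circ\delta=w\circ\delta''\circ d$$

for some $w$, and $r$ factors through $d$. So $(d,e,f'_*\delta')$ is tight. By Lemma 2 it is $\mathcal C$-exact, and the target of $h$ lies in $\mathcal C$.

Now suppose $a_*\delta''=0$. Then $a_*\delta=0$, so $a=bf$ for some $b$. By (3), $(b_*\delta')e=a_*\delta''=0$. Sequence (2) for $(d,e,f'_*\delta')$ gives $r$ with $b_*\delta'=r_*f'_*\delta'$. Hence $b-rf'=cg$ for some $c$, and $a=cgf$. Thus $(gf,h,\delta'')$ is tight, and so it is $\mathcal C$-exact.

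**Axiom (ET4)$^{\rm op}$.** Consider $\mathcal C$-exact triangles

$$D\xrightarrow{i}A\xrightarrow{f}B\xrightarrow{\delta}\Sigma D,\qquad F\xrightarrow{j}B\xrightarrow{g}C\xrightarrow{\delta'}\Sigma F.$$

Realise $\delta j$ by $D\xrightarrow{d}G\xrightarrow{e}F$. By (P′) there is $h:G\to A$ with $hd=i$ and $fh=je$ such that

$$\Bigl(\tbinom eh,\ (-j\ \ f),\ d_*\delta\Bigr)\tag{4}$$

is $\mathcal C$-exact. We must find a $\mathcal C$-exact triangle $(h,gf,\delta'')$ with $\delta''g=d_*\delta$ and $e_*\delta''=\delta'$.

The triple

$$\left(\begin{pmatrix}j&-f\\0&1\end{pmatrix},\ (g\ \ gf),\ \binom{\delta'}0\right)\tag{5}$$

is $\mathcal C$-exact, since it is isomorphic to the sum of $(j,g,\delta')$ and $A\xrightarrow1A\to0$. The first morphisms of (4) and (5) compose to $\binom0h:G\to B\oplus A$.

Choose a triangle $G\xrightarrow hA\xrightarrow qZ\xrightarrow\mu\Sigma G$. Its sum with $0\to B\xrightarrow1B\to0$ is a triangle on $\binom0h$. By the proof of (ET4), this sum is $\mathcal C$-exact, so $(h,q,\mu)$ is tight. That proof also gives a $\mathcal C$-exact triangle

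$$B\xrightarrow{\binom{k_0}{k_1}}B\oplus Z\xrightarrow{(l_0\ \ l_1)}C\to\Sigma B.\tag{6}$$

Its third morphism is $-j_*\delta'=0$, so (6) is split. The relations (3) give

$$(k_0+1)(-j\ \ f)=0,\quad l_0=g,\quad l_1q=gf,\quad \mu k_1=d_*\delta,\quad \delta'l_1=e_*\mu.$$

Since (4) is a triangle, $k_0+1=w\circ\mu\circ k_1$ for some $w:\Sigma G\to B$. Put $t=w\circ\mu$. Then $tq=0$, and $(-1\ \ t)$ is a retraction of $\binom{k_0}{k_1}$. As (6) is split, the matrix $\left(\begin{smallmatrix}-1&t\\ g&l_1\end{smallmatrix}\right)$ is invertible. Therefore $\psi=l_1+gt:Z\to C$ is invertible.

Using $gk_0+l_1k_1=0$ and $\delta'g=0$, we obtain

$$\psi q=gf,\qquad \psi k_1=g,\qquad \delta'\psi=e_*\mu.$$

So $\delta''=\mu\psi^{-1}$ satisfies both required identities. The triangle $(h,gf,\delta'')$ is tight, hence $\mathcal C$-exact by Lemma 2. ∎

## 4. Proof of Theorem A

We take for $\mathcal R$ the finitely presented functors $\operatorname{coker}(\mathcal C(-,I)\to\mathcal C(-,M))$ with $I$ injective. The shift sends this functor to $\mathbb E(-,M)$. We work with the following explicit description.

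### The category

For $u:I\to M$ with $I\in\mathcal I$, let $\langle u\rangle$ be the class of all morphisms into $M$ that factor through $u$. Call such a class a *sieve* on $M$. Images $fU$ and direct sums $U\oplus V$ of sieves are sieves.

The objects of $\mathcal R$ are pairs $(M,U)$ with $U$ a sieve on $M$. The morphisms are

$$\mathcal R\bigl((M,U),(N,V)\bigr)=\{f:M\to N\mid fU\subseteq V\}\big/\{f:M\to N\mid f\in V\}.$$

This is an additive category, and $M\mapsto(M,0)$ is fully faithful. For injective $I$, the object $(I,\langle1\rangle)$ is zero. Injectivity also gives:

**(I)** If $v:A\to N$ lies in a sieve $V$, then $v_*=0$ on extensions. For every inflation $x:A\to B$, we have $v=v'x$ with $v'\in V$.

### The shift

For each $M$ choose an extriangle $(i_M,p_M,\delta_M)$ with terms $M,I_M,M^+$ and $I_M$ injective. Set

$$\Sigma(M,U)=(M^+,\langle p_M\rangle).$$

By (1), the map $c\mapsto\delta_Mc$ from $\mathcal C(L,M^+)$ to $\mathbb E(L,M)$ is surjective, and its kernel consists of the morphisms in $\langle p_M\rangle$. We may therefore identify

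$$\mathcal R\bigl((L,W),\Sigma(M,U)\bigr)=\{\varepsilon\in\mathbb E(L,M)\mid \varepsilon W=0\}.\tag{7}$$

For $f:(M,U)\to(N,V)$, let $\Sigma f$ correspond to $f_*\delta_M$. This is well defined by (I). Under (7), precomposition is pullback and $\Sigma f\circ\varepsilon=f_*\varepsilon$. Hence $\Sigma$ is an additive functor, and $\mathcal R(C,\Sigma A)=\mathbb E(C,A)$ naturally in $A,C\in\mathcal C$.

### The triangles

Let $(x,y,\delta)$ be an extriangle with terms $M,N,L$, and let $U,V$ be sieves with $xU\subseteq V$. These give a *standard triangle*

$$(M,U)\xrightarrow{x}(N,V)\xrightarrow{y}(L,yV)\xrightarrow{\delta}\Sigma(M,U).\tag{8}$$

The triangles of $\mathcal R$ are the sequences isomorphic to standard ones.

**(R1).** The trivial triangles are standard. Let $f:(M,U)\to(N,V)$ be any morphism. Under the isomorphism

$$(N,V)\cong(N\oplus I_M,\,V\oplus\langle1\rangle),$$

it is represented by $\binom f{i_M}$, which is an inflation by (P). Thus every morphism is represented by an inflation after its target is replaced by an isomorphic object. In particular, it begins a triangle.

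**(R2).** In (8), write $\delta=\delta_Mc$. By (P′) there are $b:N\to I_M$ with $p_Mb=cy$ and an extriangle

$$N\xrightarrow{\binom yb}L\oplus I_M\xrightarrow{(-c\ \ p_M)}M^+\overset{x_*\delta_M}{\dashrightarrow}.$$

Give its first two terms the sieves $V$ and $yV\oplus\langle1\rangle$. Since $cy=p_Mb$, the induced sieve on $M^+$ is $\langle p_M\rangle$. The resulting standard triangle is isomorphic to $(y,-\delta,\Sigma x)$, and hence to $(y,\delta,-\Sigma x)$.

**(R3).** Take two standard triangles, the second written with primes. Let $a,b$ represent a commutative square between their first morphisms, so that $bx-x'a\in V'$. By (I), $bx-x'a=v'x$ with $v'\in V'$. Replacing $b$ by $b-v'$ does not change its class and makes the square commute in $\mathcal C$.

Now (ET3) gives $c$ with $cy=y'b$ and $a_*\delta=\delta'c$. Since $cyV=y'bV\subseteq y'V'$, it defines the required morphism of $\mathcal R$.

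**(R4).** By (R1)–(R3), triangles on a given morphism are unique up to isomorphism, so it suffices to treat one choice of the three triangles. Replace first the second object and then the third as in (R1). We may then assume that

$$(M,U)\xrightarrow f(N,V)\xrightarrow g(L,W)$$

are both represented by inflations.

Take an octahedron (3) in $\mathcal C$ by (ET4). Give the targets of $f'$, $h$ and $g'$ the sieves $f'V$, $hW$ and $g'W$. Then $df'V=hgV\subseteq hW$ and $ehW=g'W$. So all four extriangles become standard triangles, and (3) holds in $\mathcal R$.

Thus $\mathcal R$ is right triangulated.

### Properties (a)–(d)

**(a)** An extriangle is a standard triangle with zero sieves, and (1) is exact for $X\in\mathcal C$. Consider (2) for $X=(N,V)$. Exactness at $\mathcal R(B,X)$ holds for every triangle. Exactness at the next two terms follows from (2) for $N$ in $\mathcal C$, because $\mathcal R(A,X)$ is a quotient of $\mathcal C(A,N)$ and $\mathcal R(-,\Sigma X)=\mathbb E(-,N)$ on $\mathcal C$.

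So extriangles are $\mathcal C$-exact, which proves (a). By Theorem B, a $\mathcal C$-exact triangle is determined up to equivalence by its third morphism. Hence the $\mathcal C$-exact triangles are precisely the original extriangles.

**(b)** Inflations have the stated factorisation property. Conversely, take a triangle as in (b). It is isomorphic, by the identity on $A$, to the standard triangle of an extriangle with inflation $\binom{x}{i_A}$ and some class $\varepsilon$.

Let $a:A\to(N,V)$ satisfy $a_*\varepsilon=0$ in $\mathcal R$. By (7), the same equality holds in $\mathcal C$, so $a$ factors through $\binom{x}{i_A}$. By hypothesis $i_A$ factors through $x$, and hence so does $a$. The triangle is therefore tight, and Lemma 2 shows that it is an extriangle.

**(c)** By (7), $\mathcal R(\Sigma M,\Sigma N)$ is the kernel of $\mathbb E(M^+,N)\to\mathbb E(I_M,N)$. By (2), the map $f\mapsto f_*\delta_M$ identifies it with $\mathcal C(M,N)$ modulo the morphisms factoring through $i_M$. These are exactly the morphisms factoring through an injective.

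**(d)** If $\mathcal I=0$, all sieves are zero, so $\mathcal R=\mathcal C$. By (b) every triangle is an extriangle, and by (c) $\Sigma$ is fully faithful. Thus any extension of $\Sigma C$ by $\Sigma A$ has class $-\Sigma\delta$ for some $\delta\in\mathbb E(C,A)$. Rotating a realisation $A\to B\to C$ of $\delta$ three times shows that this extension has middle term $\Sigma B$. ∎

## 5. Proof of Theorem C

The use of $\mathbb Z/p^2$, and the idea of comparing endomorphisms of two cones, are inspired by Muro, Schwede and Strickland [MSS].

Let $\Gamma$ be a ring with a central element $\epsilon\ne0$ such that $\epsilon^2=0$ and $K=\Gamma/\epsilon\Gamma$ is a field. Write $\bar\gamma$ for the residue of $\gamma$, and note that $\epsilon\Gamma=K\epsilon$. Assume:

**(∗)** Every additive map $\kappa:\Gamma\to K$ satisfying $\kappa(\gamma\gamma')=\bar\gamma\kappa(\gamma')+\kappa(\gamma)\bar\gamma'$ vanishes on $\epsilon$.

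The following two choices give the two versions of the theorem.

- Take $\Gamma=\mathbb Z/p^2$ and $\epsilon=p$, for a prime $p$. Here $\kappa(p)=p\kappa(1)=0$.
- For any field $k$, take $K=k(s,t)$ and $\Gamma=K\oplus K\epsilon$, with product determined by $f*g=fg+(\partial_sf)(\partial_tg)\epsilon$ for $f,g\in K$. The Leibniz rule shows that this is an associative $k$-algebra. Here $\epsilon=s*t-t*s$, and $\kappa$ kills commutators.

### The additive category

Start with three objects and morphisms

$$A\ \underset{u}{\overset{x}{\rightleftarrows}}\ B\ \underset{v}{\overset{y}{\rightleftarrows}}\ C.$$

Each of $x,y,u,v$ is a $K$-basis of its morphism group. There are no nonzero morphisms between $A$ and $C$, and

$$\operatorname{End}A=K1\oplus Kux,\qquad \operatorname{End}B=K1\oplus Kxu,\qquad \operatorname{End}C=\Gamma.$$

The ring $\Gamma$ acts on $Ky$ and $Kv$ through $K$. The remaining compositions are $K$-bilinear, with

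$$yx=0,\qquad uv=0,\qquad vy=xu,\qquad yv=\epsilon,$$

and with every product of three or more of $x,y,u,v$ equal to zero.

Composition is associative. If one of the three factors lies in $K1_A$, $K1_B$ or $\Gamma$, this follows from bilinearity. Any other product of three basis elements is zero in both bracketings, since $\epsilon y=0=v\epsilon$.

Adjoin a fourth object $P$ with $\operatorname{End}P=K$ and a morphism $\varphi:P\to A$ commuting with scalars. For $X\in\{A,B,C\}$, set $\operatorname{Hom}(X,P)=0$, and let $\operatorname{Hom}(P,X)$ be a copy $\operatorname{Hom}(A,X)\varphi$ of $\operatorname{Hom}(A,X)$. In particular, $ux\varphi\ne0$.

Let $\mathcal C$ be the category of finite direct sums of $P,A,B,C$. The four endomorphism rings are local, so $\mathcal C$ is Krull–Schmidt.

### The extriangulated structure

Let $\alpha:\mathcal C\to\operatorname{vect}K$ send $A$ to $K$, act on $\operatorname{End}A$ by the residue map, and kill the other three indecomposables. Define $\beta$ in the same way with $C$ in place of $A$. Both are full functors. Invertible matrices over $K$ lift to automorphisms of $A^n$ and $C^n$. Hence a direct sum decomposition of $\alpha X$, or of $\beta X$, lifts to one of $X$. Set

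$$\mathbb E(Z,X)=\operatorname{Hom}_K(\beta Z,\alpha X).$$

Let $\sigma=(x,y,1)$, where $1\in\mathbb E(C,A)=K$. This triple is exact. Indeed, the last terms of (1) and (2) vanish, and the other terms are as follows, with brackets listing bases.

| $X$ | Sequence (1) | Sequence (2) |
|---|---|---|
| $P$ | $[\varphi,ux\varphi]\to[x\varphi]\to0\to0$ | $0\to0\to0\to0$ |
| $A$ | $[1,ux]\to[x]\to0\to0$ | $0\to[u]\to[1,ux]\to K$ |
| $B$ | $[u]\to[1,xu]\to[y]\to0$ | $[v]\to[1,vy]\to[x]\to0$ |
| $C$ | $0\to[v]\to\Gamma\to K$ | $\Gamma\to[y]\to0\to0$ |

Let $\mathcal S$ consist of the triples isomorphic to a sum of copies of $\sigma$ and a split triple. An extension is a matrix over $K$, and automorphisms of its end terms bring it to diagonal form with entries $0$ and $1$. So every extension occurs in $\mathcal S$.

Condition (M) can be checked on summands. If the target is split, then $a_*\delta=0$, so $a$ extends along the first morphism of the source. This extension and the composite of $c$ with the second morphism of the source are the components of $b$. The case of a split source is dual. For $\sigma\to\sigma$ we have $\alpha(a)=\beta(c)=\lambda$, and $b=\lambda1_B$ works. Thus Lemma 1 applies.

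For (ET4), let the first extriangle have middle term $Y$, and let the second have class $\delta'\in\mathbb E(F,Y)$. Octahedra can be added and transported along isomorphisms. They exist trivially in three cases:

1. the second extriangle is $Y\xrightarrow1Y\to0$;
2. the first is $Y\xrightarrow1Y\to0$;
3. the first is $0\to Y\xrightarrow1Y$.

Since $\mathbb E(F,B)=0$, the copies of $\sigma$ in the first extriangle split off as pairs of type 1. So we may assume that the first extriangle is the split one $X\to X\oplus Z\to Z$.

Choose $F=F_1\oplus F_2$ with $\beta F_1=(\delta')^{-1}(\alpha X)$. Then

$$\delta'=\begin{pmatrix}\delta_{11}&\delta_{12}\\0&\delta_{22}\end{pmatrix}$$

with $\delta_{22}$ injective. Hence $\delta_{12}=\alpha(r)\delta_{22}$ for some $r:Z\to X$. The automorphism $\left(\begin{smallmatrix}1&-r\\0&1\end{smallmatrix}\right)$ of $X\oplus Z$ preserves the split extriangle and makes $\delta'$ diagonal. The pair is now a sum of pairs of types 2 and 3, which proves (ET4).

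The dual argument, using $\mathbb E(B,-)=0$ and exchanging $\alpha$ and $\beta$, proves (ET4)$^{\rm op}$.

The objects $P,A,B$ are projective and $P,B,C$ are injective. So $\sigma$ shows that there are enough of both.

### The obstruction

Suppose that $\mathcal C$ is a full subcategory of a right triangulated category $\mathcal R$ with fully faithful shift, and that $(x,y,z)$ is a triangle for some $z$.

Each functor $\mathcal R(X,-)$ is then exact on triangles. To see this, let $(f,g,h)$ be a triangle and let $gb=0$, where $b$ has source $X$. Apply (R3) to $X\to0\to\Sigma X\xrightarrow{-1}\Sigma X$ and $(g,h,-\Sigma f)$. It shows that $\Sigma b$ factors through $\Sigma f$, so $b$ factors through $f$. Rotation gives exactness at the later terms.

Choose a triangle

$$P\xrightarrow{x\varphi}B\xrightarrow{y_0}Z\xrightarrow{z_0}\Sigma P.$$

By (R3) there is $h:Z\to C$ with $hy_0=y$ and $zh=(\Sigma\varphi)z_0$. We need two observations.

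**(i)** *If $w:Z\to B$ and $yw=0$, then $wy_0=0$.* Write $w=xr$. The morphism $ry_0$ lies in $\mathcal C(B,A)=Ku$ and satisfies $ry_0x\varphi=0$. Since $ux\varphi\ne0$, we get $ry_0=0$.

**(ii)** *If $n\in\operatorname{End}Z$ satisfies $ny_0=0$ and $z_0n=0$, then $n=y_0w$ with $wy_0=0$.* Exactness gives $n=y_0w$. Since $y_0(wy_0)=0$, the morphism $wy_0$ factors through $x\varphi$. But $\mathcal C(B,P)=0$.

For $\gamma\in\Gamma$, call $\gamma_0\in\operatorname{End}Z$ a *lift* of $\gamma$ if

$$\gamma_0y_0=y_0(\bar\gamma1_B),\qquad z_0\gamma_0=\Sigma(\bar\gamma1_P)z_0.$$

Lifts exist by (R3). Sums and products of lifts are lifts of the corresponding sums and products.

We also have $z\gamma=\Sigma(\bar\gamma1_A)z$. Indeed, (R3) gives an endomorphism $(\bar\gamma1_A,\bar\gamma1_B,\gamma_1)$ of $(x,y,z)$. Then $\gamma_1y=\gamma y$, so $\gamma-\gamma_1\in Kyv$, and this is killed by $z$.

It follows that $z(\gamma h-h\gamma_0)=0$. Hence

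$$\gamma h-h\gamma_0=yw$$

for some $w:Z\to B$. Composing with $y_0$ gives $ywy_0=0$. Therefore

$$wy_0=\kappa(\gamma)\,xu$$

for a scalar $\kappa(\gamma)\in K$.

By (i), this scalar does not depend on $w$. By (ii), changing $\gamma_0$ changes $h\gamma_0$ by some $yw_1$ with $w_1y_0=0$, so it does not depend on $\gamma_0$ either. Thus $\kappa:\Gamma\to K$ is well defined and additive.

Given $\gamma'$ with corresponding choices $\gamma_0'$ and $w'$, we compute

$$\gamma\gamma'h-h\gamma_0\gamma_0'=\gamma yw'+yw\gamma_0'=y\bigl((\bar\gamma1_B) w'+w\gamma_0'\bigr).$$

Composing the last bracket with $y_0$ gives

$$\kappa(\gamma\gamma')=\bar\gamma\kappa(\gamma')+\kappa(\gamma)\bar\gamma'.$$

Finally, for $\gamma=\epsilon=yv$ we may take $\gamma_0=0$ and $w=vh$. Then $wy_0=vy=xu$, so $\kappa(\epsilon)=1$. This contradicts (∗). ∎

The $k$-linear version is not Hom-finite over $k$. I do not know whether there is an example that is Hom-finite over a field.

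## 6. Proof of Theorem D

### An abelian group

Let $M\subset\mathbb Z^{\mathbb N}$ be the group of sequences with only finitely many odd entries, and let $m=(2,2,\dots)$.

**Every homomorphism $\lambda:M\to\mathbb Z$ takes an even value at $m$.** Specker's theorem [S] says that every homomorphism $\mathbb Z^{\mathbb N}\to\mathbb Z$ is a finite integral combination of coordinates. So $\lambda(2a)=\sum n_ia_i$ for $a\in\mathbb Z^{\mathbb N}$, with almost all $n_i$ zero. The unit vectors $e_i$ lie in $M$, so each $n_i=2\lambda(e_i)$ is even. Hence $\lambda(m)=\sum n_i$ is even.

Call $M\cap V$ a *lattice* when $V$ is a finite-dimensional subspace of $\mathbb Q^{\mathbb N}$. Some projection to finitely many coordinates is injective on $V$, so lattices are finitely generated and free. An inclusion of lattices has torsion-free cokernel and therefore splits. Every finite subset of $M$ lies in a lattice, and $\mathbb Zm=M\cap\mathbb Qm$ is a lattice.

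### The category

Let $\mathcal B$ be the category of diagrams

$$X=(d_X:X_1\to X_0\otimes M)$$

with $X_0,X_1$ finitely generated free abelian groups. Morphisms are pairs of homomorphisms commuting with $d$. Since $M$ is flat, the diagrams with arbitrary abelian groups $X_0,X_1$ form an abelian category. The subcategory $\mathcal B$ is extension-closed in it, and so is an exact category.

Let $A=(0\to\mathbb Z\otimes M)$ and $C=(\mathbb Z\to0)$. For $n\in M$, the object $B_n=(\mathbb Z\xrightarrow{n}\mathbb Z\otimes M)$ gives a conflation $A\to B_n\to C$. Its class $\delta_n$ is additive in $n$, by the definition of the Baer sum.

For $X\in\mathcal B$, choose a lattice $N$ with $d_X(X_1)\subseteq X_0\otimes N$. Writing $*$ for the $\mathbb Z$-dual, put

$$H(X)=\operatorname{coker}\bigl(d_X^*:X_0^*\otimes N^*\to X_1^*\bigr).$$

This is independent of $N$, because any two lattices lie in a third and inclusions of lattices split. One lattice serves for any finite set of objects, so $H$ is an additive contravariant functor.

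For a conflation $X\to Y\to Z$, the sequence $H(Z)\to H(Y)\to H(X)\to0$ is exact, being the cokernel of a morphism of short exact sequences. Also

$$H(C)=\mathbb Z,\qquad H(B_m)=0,$$

the latter by taking $N=\mathbb Zm$.

Let $\mathcal B'=\mathcal B\times\operatorname{proj}\mathbb Z$, with the split exact structure on the second factor. Define a $\mathcal B'$-bimodule by

$$\mathcal N\bigl((X,L),(X',L')\bigr)=H(X)\otimes L'.$$

In either variable, it takes conflations to right exact sequences.

Let $\mathcal D$ have the same objects as $\mathcal B'$ and morphism groups $\operatorname{Hom}_{\mathcal B'}\oplus\,\mathcal N$. Composition is given by the bimodule structure and $\mathcal N^2=0$. Put $\mathbb E=\operatorname{Ext}^1_{\mathcal B'}$, with $\mathcal N$ acting as zero. By right exactness of $\mathcal N$, the extriangles of $\mathcal B'$ are exact triples in $\mathcal D$. Let $\mathcal S$ be their closure under isomorphism in $\mathcal D$.

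To check (M), take two extriangles of $\mathcal B'$ and a pair $(a,c)$ with $a_*\delta=\delta'c$. Write $a=a_0+a_1$ and $c=c_0+c_1$, with $a_0,c_0$ in $\mathcal B'$ and $a_1,c_1$ in $\mathcal N$. Complete $(a_0,c_0)$ by $b_0$ in $\mathcal B'$. Exactness gives $a_1=a'x$ and $c_1=y'c'$. Then $b=b_0+x'a'+c'y$ works. So Lemma 1 applies.

For (ET4) and its dual, transport the data along an isomorphism so that one of the two given extriangles lies in $\mathcal B'$. The class of the other is an extension in $\mathcal B'$. By uniqueness of realisations, that extriangle also lies in $\mathcal B'$ after an isomorphism of its middle term. The axiom then follows from the same axiom in $\mathcal B'$. Hence $\mathcal D$ is extriangulated.

### The obstruction

Suppose an embedding and maps $\theta$ as in Theorem D exist. Let $W=(0,\mathbb Z)\in\mathcal B\times\operatorname{proj}\mathbb Z$. Then $\mathcal R(C,W)=H(C)=\mathbb Z$ and $\mathcal R(B_m,W)=H(B_m)=0$.

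Apply $\mathcal R(-,W)$ to the triangle

$$A\to B_m\to C\xrightarrow{\theta\delta_m}\Sigma A.$$

We obtain $w:\Sigma A\to W$ with $w\circ\theta\delta_m=1\in\mathbb Z$. But then $n\mapsto w\circ\theta\delta_n$ is a homomorphism $M\to\mathbb Z$ with an odd value at $m$, a contradiction. ∎
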